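# Limit theorems and multiscaling for the Edwards–Wilkinson equation with columnar disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Edwards–Wilkinson equation with heavy-tailed columnar disorder is the standard example of intrinsic anomalous roughening. Its scaling laws rest on nonrigorous arguments, and some of them are disputed. We identify its scaling limit and determine the order of every absolute moment of its increments, uniformly in distance and time. Four regimes appear, two more than the usual balance between typical increments and rare jumps would give. We prove the anomalous law for the second moment with an explicit amplitude. We also decide, for each of four boundary conditions, whether this moment saturates in a finite system.

## 1 Introduction

The equation of Edwards and Wilkinson (1982) describes an elastic interface roughened by thermal noise. In the classical picture of such interfaces (Family and Vicsek 1985), one roughness exponent governs both the global width and the local increments. Many measurements give different local and global exponents, for instance those of Soriano et al. (2002) on fluid fronts. The reference model for this *intrinsic anomalous roughening* is

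$$\partial_t h=\partial_x\big(k(x)\,\partial_x h\big)+\text{noise},\tag{1.1}$$

where the stiffnesses $k(x)$ are independent, frozen in time, and satisfy $\mathbb P(k<\varepsilon)\sim\varepsilon^\mu$ with $0<\mu<1$. It is also known as the random diffusion model, or the heterogeneous elastic line. The quantities of interest are the structure functions

$$S_q(x,t)=\mathbb E|h(x,t)-h(0,t)|^q,\qquad q>0.$$

López and Rodríguez (1996) and López, Rodríguez and Cuerno (1997) obtained the roughness and dynamic exponents

$$\chi=\frac1{2\mu},\qquad z=1+\frac1\mu .$$

For a system of size $L$ they predicted

$$S_2(x,t)\approx x\,t^{(1-\mu)/(1+\mu)}\quad\text{if }x\ll t^{1/z}\ll L,\tag{1.2}$$

$$S_2(x,t)\approx x\,L^{2\chi-1}\quad\text{if }x\ll L\ll t^{1/z}.\tag{1.3}$$

The 1997 paper leaves open how such scaling is related to multifractality and intermittency.

Bernard, Le Doussal, Rosso and Texier (2024) challenged part of this picture; see also Bernard (2026). They computed the equilibrium law of the line, and they studied the dynamics by scaling arguments, spectral arguments and simulations. They concluded that (1.2) is produced by rare jumps. They also argued, against (1.3), that long-time averages are dominated by samples with one or two very weak springs and depend on the boundary conditions. They did not treat the ring or the line with two free ends. They expected these to behave like the lines with two fixed ends and with one free end, respectively.

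On the mathematical side, Kawazu and Kesten (1984) found the scaling limit of the random walk associated with (1.1), and Faggionato, Jara and Landim (2009) found the hydrodynamic limit of the corresponding exclusion process. These results concern typical environments and do not control $S_q$. We know of no proof of (1.2), or of either prediction for finite systems.

We have three aims:

1. to find the limits in distribution of the interface and of its local increments;
2. to determine all the structure functions;
3. to decide when (1.3) holds.

For the first, we show that typical increments have size $x^\chi$ at all large distances below $t^{1/z}$. Their limit is $2\mu$-stable, although the interface has finite moments of every order.

For the second, we show that $S_q(x,t)$ depends on $x$ through $x^{\zeta(q)}$, up to logarithms at three values of $q$, where

$$\zeta(q)=\min\Big\{\frac q{2\mu},\ 1,\ \Big(2+2\mu-\frac q2\Big)_+\Big\}.\tag{1.4}$$

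Balancing typical increments against jumps of one characteristic size gives two branches; Bernard, Iguain, Kolton and Rosso (2026) describe this mechanism in related models. Here that argument yields the first two branches of (1.4), and it fails for $q>2+4\mu$. We have not found the last two regimes, or the amplitudes obtained below, in the literature.

For the third, we prove that (1.3) holds exactly when $\mu>1/2$ and the line has no free end. This confirms the picture of Bernard et al. (2024), including the two cases they left open.

Section 2 defines the model. Section 3 states the limit theorems and Section 4 the results on moments. Sections 5, 6 and 7 contain the proofs.

## 2 Preliminaries

### 2.1 The interface

We use the usual lattice form of (1.1). Let $k_i$, $i\in\mathbb Z$, be i.i.d., positive and bounded, where $k_i$ is the stiffness of the bond $(i,i+1)$. Define a bounded nonnegative operator on $\ell^2(\mathbb Z)$ by

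$$(Af)(x)=k_x\big(f(x)-f(x+1)\big)+k_{x-1}\big(f(x)-f(x-1)\big).$$

Let $B_x$ be independent Brownian motions, independent of the stiffnesses. The interface solves $dh=-\frac12Ah\,dt+dB$ from a flat start:

$$h(x,t)=\sum_y\int_0^t e^{-(t-s)A/2}(x,y)\,dB_y(s).$$

Given the stiffnesses, a finite linear combination $\langle\varphi,h(\cdot,t)\rangle$ is a Gaussian superposition of Ornstein–Uhlenbeck processes. Its variance is

$$V_t(\varphi)=\int_0^t\langle\varphi,e^{-sA}\varphi\rangle\,ds=\int\frac{1-e^{-t\lambda}}{\lambda}\,\pi_\varphi(d\lambda),\tag{2.1}$$

where $\pi_\varphi$ is the spectral measure of $A$ at $\varphi$. In particular $V_t(\varphi)\le t\|\varphi\|^2$, so all moments of $h$ are finite.

We also consider the same dynamics on the ring $\mathbb Z/L\mathbb Z$, and on $\{0,\dots,L\}$ with each end either free or pinned at height zero. In the pinned cases $A$ acts on functions vanishing at the pinned sites. Formula (2.1) is unchanged. Unless stated otherwise, we work on $\mathbb Z$.

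### 2.2 The disorder

Call $r_i=1/k_i$ the resistance of a bond. Throughout, we assume

$$\mathbb P(r_0>u)\sim u^{-\mu}\quad(u\to\infty),\qquad 0<\mu<1.\tag{2.2}$$

A constant factor in (2.2) can be removed by changing the units of time and height.

For a measure $\varrho$ on $\mathbb R$ write $\varrho^{a,c}(B)=\varrho(aB)/c$. From now on $\varrho=\sum_i r_i\delta_{i+1/2}$. Let $\sigma=\sum_j a_j\delta_{y_j}$, where the points $(y_j,a_j)$ form a Poisson process of intensity

$$dy\,\nu(da),\qquad \nu(da)=\mu a^{-1-\mu}\,da .$$

By (2.2) and the classical stable limit theorem, as $N\to\infty$,

$$N\big(1-\mathbb Ee^{-sN^{-1/\mu}r_0}\big)\to\Gamma(1-\mu)s^\mu,\qquad \varrho^{N,N^{1/\mu}}\xrightarrow{d}\sigma\ \text{ vaguely}.\tag{2.3}$$

### 2.3 The variance function of a pair of measures

The limits are described by a variational problem. For a pair $\Sigma=(\sigma_0,\sigma_1)$ of Radon measures on $\mathbb R$ and $T>0$, set

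$$\mathcal G_T(\Sigma)=\inf_w\Big\{\int w^2\,d\sigma_0+\int(1-w)^2\,d\sigma_1+T\int w'(y)^2\,dy\Big\},\tag{2.4}$$

where $w:\mathbb R\to[0,1]$ is locally absolutely continuous. A *variance function* of $\Sigma$ is a nonnegative concave function $t\mapsto\mathcal V_t(\Sigma)$ on $(0,\infty)$ such that

$$\mathcal G_T(\Sigma)=\frac1T\int_0^\infty e^{-t/T}\,\mathcal V_t(\Sigma)\,dt,\qquad T>0.\tag{2.5}$$

It is unique and nondecreasing, and we put $\mathcal V_0=0$. Lemmas 5.1 and 5.2 show that it exists for all the pairs we use.

Jensen's inequality, and the choice $w=0$ with $T\to\infty$, give

$$\mathcal G_t(\Sigma)\le\mathcal V_t(\Sigma)\le\sigma_1(\mathbb R).\tag{2.6}$$

A change of variables in (2.4) gives

$$\mathcal V_t(\Sigma^{a,c})=c^{-1}\,\mathcal V_{act}(\Sigma).\tag{2.7}$$

For an interval $I$ we write $\varrho[I]=(\varrho|_{I^c},\varrho|_I)$, and likewise for other measures.

### 2.4 Notation

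We put

$$p=\frac q2,\qquad\gamma=\frac1{1+\mu},\qquad \ell=t^{1/z},\qquad U=t^{\gamma},$$

so that $\ell=U^\mu$ and $\ell U=t$. Let $R_x=r_0+\dots+r_{x-1}$ and $W_q(t)=\mathbb E|h(0,t)|^q$. If $m_q$ is the $q$-th absolute moment of a standard normal variable, then

$$S_q(x,t)=m_q\,\mathbb E\,V_t(\delta_0-\delta_x)^p,\qquad W_q(t)=m_q\,\mathbb E\,V_t(\delta_0)^p .$$

The symbol $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $q$ and the law of $k_0$. Convergence of finite dimensional distributions is written $\xrightarrow{fdd}$ and refers to the joint law of disorder and noise.

## 3 Limit theorems

We begin with the scale of the correlation length $\ell$. For $x\le y\le\infty$ let $v_t(x,y)=\mathcal V_t(\sigma[(x,y)])$. Define a symmetric kernel by

$$C_t(x,y)=\tfrac12\big(v_t(x,\infty)+v_t(y,\infty)-v_t(x,y)\big),\qquad x\le y.$$

**Theorem 3.1.** *As $N\to\infty$,*

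$$\big\{N^{-\chi}h(\lfloor Nx\rfloor,N^zt)\big\}\xrightarrow{fdd}\{H(x,t)\},\qquad x\in\mathbb R,\ t>0.$$

*Given $\sigma$, the field $H$ is centered Gaussian with*

$$\mathbb E\big[H(x,t)H(y,s)\mid\sigma\big]=C_{(t+s)/2}(x,y)-C_{|t-s|/2}(x,y).\tag{3.1}$$

The limit is stationary in $x$ and satisfies $\{H(ax,a^zt)\}\overset d=\{a^\chi H(x,t)\}$.

Prediction (1.2) suggests a different roughness exponent, $1/2$, at distances much smaller than $\ell$. The next theorem shows that typical increments keep the exponent $\chi$.

**Theorem 3.2.** *If $N\to\infty$ and $t/N^z\to\infty$, then*

$$\big\{N^{-\chi}\big(h(\lfloor Nx\rfloor,t)-h(0,t)\big),\ x\ge0\big\}\xrightarrow{fdd}\{X(x),\ x\ge0\},$$

*where $X$ is the symmetric $2\mu$-stable Lévy process with $\mathbb Ee^{i\theta X(1)}=\exp\{-\Gamma(1-\mu)(\theta^2/2)^\mu\}$.*

## 4 Moment behavior and intermittency

Our main result gives the order of every structure function.

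**Theorem 4.1.** *Uniformly in $t\ge1$ and integers $1\le x\le\ell$,*

$$S_q(x,t)\asymp\begin{cases}
x^{q/(2\mu)}, & 0<q<2\mu,\\
x\log(e\ell/x), & q=2\mu,\\
x\,t^{(q/2-\mu)/(1+\mu)}, & 2\mu<q<2+4\mu,\\
x\,t\log(e\ell/x), & q=2+4\mu,\\
x^{2+2\mu-q/2}\,t^{q/2-2\mu}, & 2+4\mu<q<4+4\mu,\\
t^2\log(ex), & q=4+4\mu,\\
t^{q/2-2\mu}, & q>4+4\mu.
\end{cases}$$

*The same estimates with $x$ replaced by $\ell$ hold for $W_q(t)$, and for $S_q(x,t)$ when $x>\ell$.*

For fixed $x$, the scaling function $\tau(q)=\lim_{t\to\infty}\log S_q(x,t)/\log t$ is therefore

$$\tau(q)=\max\Big\{0,\ \frac{q/2-\mu}{1+\mu},\ \frac q2-2\mu\Big\}.$$

The scaling function of the height is $\max\{\gamma q/2,\ q/2-2\mu\}$. In both cases its ratio to $q$ is eventually strictly increasing, which is intermittency in the sense of Grahovac, Leonenko and Taqqu (2019).

Each of the four regimes comes from a different environment:

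- For $q<2\mu$, typical environments dominate.
- For $2\mu<q<2+4\mu$, one bond between $0$ and $x$ has resistance of order $U$.
- For $2+4\mu<q<4+4\mu$, two bonds of resistance about $t/x$ detach a piece of length about $x$. The piece then diffuses as a rigid body.
- For $q>4+4\mu$, the detached piece has only a few sites.

The first three regimes survive in the scaling limit.

**Theorem 4.2.** *For $y>0$ and $q>0$, as $t\to\infty$,*

$$t^{-\gamma q/2}S_q(\lfloor y\ell\rfloor,t)\to\Phi_q(y):=\mathbb E|H(y,1)-H(0,1)|^q,\qquad t^{-\gamma q/2}W_q(t)\to\mathbb E|H(0,1)|^q.$$

*The limits are finite if and only if $q<4+4\mu$. If moreover $q\notin\{2\mu,2+4\mu\}$, then $\Phi_q(y)\asymp y^{\zeta(q)}$ for $0<y\le1$.*

We turn to exact asymptotics at short distances. Part (ii) of the next theorem contains (1.2).

**Theorem 4.3.** *Let $t\to\infty$.*

*(i) If $q<2\mu$ and $x$ is fixed, then $S_q(x,t)\to m_q\,\mathbb ER_x^{p}$.*

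*(ii) If $2\mu<q<2+4\mu$ and $1\le x=o(\ell)$, then*

$$S_q(x,t)\sim c_q\,x\,t^{(p-\mu)/(1+\mu)},\qquad c_q=m_q\int_0^\infty\mathbb E\big[\mathcal V_1(\sigma,a\delta_0)^p\big]\,\nu(da)\in(0,\infty).$$

*For the second moment,*

$$c_2=\frac{\mu\,\Gamma(1-\gamma)^2}{\Gamma(2\gamma)\,\Gamma(1+\gamma)^2}\,\big(\gamma^2\,\Gamma(1-\mu)\big)^{2\gamma}.\tag{4.1}$$

*(iii) If $q>2+4\mu$ and $x$ is fixed, then*

$$S_q(x,t)\sim2b_q\,t^{p-2\mu}\sum_{n\ge1}(x\wedge n)\,n^{2\mu-p},\qquad b_q=m_q\,\frac{\Gamma(1+\mu)^2}{\Gamma(2\mu)}\int_0^\infty\Big(\frac{1-e^{-s}}s\Big)^{p}s^{2\mu-1}\,ds.$$

*If $q>4+4\mu$, then also $W_q(t)\sim b_q\,t^{p-2\mu}\sum_{n\ge1}n^{1+2\mu-p}$.*

Finally we consider finite systems at times beyond $L^z$.

**Theorem 4.4.** *Let $2\mu<q<2+4\mu$ and $t\ge L^z$. Let $y<y+x$ be sites in $[L/4,3L/4]$, and put $S_q^L=\mathbb E|h(y+x,t)-h(y,t)|^q$.*

*(i) On the ring, and on the segment with both ends pinned,*

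$$S_q^L\asymp\begin{cases}x\,L^{q\chi-1}, & q<4\mu,\\ x\,L\log(et/L^z), & q=4\mu,\\ x\,L\,(t/L)^{q/2-2\mu}, & q>4\mu.\end{cases}$$

*(ii) On the segment with one or two free ends, $S_q^L\asymp x\,(t/L)^{q/2-\mu}$.*

The range of $q$ always contains $2$. In case (i), prediction (1.3) holds for $\mu>1/2$, while the second moment grows like $\log t$ for $\mu=1/2$ and like $t^{1-2\mu}$ for $\mu<1/2$. In case (ii) it grows like $t^{1-\mu}$ for every $\mu$.

### 4.1 Examples

López et al. (1997) take $k_0$ with density proportional to $k^{-\phi}$ on $(0,1]$, so that $\mu=1-\phi$. They simulate two cases.

For $\phi=1/3$, the transitions are at $q=4/3$, $14/3$ and $20/3$. The second moment on a ring saturates at order $xL^{1/2}$.

For $\phi=2/3$, the transitions are at $q=2/3$, $10/3$ and $16/3$. The fourth moment is already in the third regime: $S_4(x,t)\asymp x^{2/3}t^{4/3}$, whereas the two-branch argument would give $x\,t^{5/4}$. The second moment on a ring never saturates and has order $xL^{2/3}t^{1/3}$.

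## 5 Proofs related to the limit theorems

Put

$$\mathcal E_T(f)=\sum_ik_i\big(f(i+1)-f(i)\big)^2+\frac{\|f\|^2}T,\qquad G_T(\varphi)=\langle\varphi,(A+1/T)^{-1}\varphi\rangle=\sup_{f\ne0}\frac{\langle\varphi,f\rangle^2}{\mathcal E_T(f)}.\tag{5.1}$$

The first lemma is a form of Thomson's principle.

**Lemma 5.1.** *For integers $x<y$,*

$$V_t(\delta_x-\delta_y)=\mathcal V_t(\varrho[(x,y)]),\qquad V_t(\delta_x)=\mathcal V_t(\varrho[(x,\infty)]).$$

*Proof.* Let $\varphi$ be either test function, with $y=\infty$ in the second case. By (2.1), $V_t(\varphi)$ is concave in $t$ and its transform (2.5) equals $G_T(\varphi)$. It remains to identify $G_T(\varphi)$ with (2.4).

For a sequence $J$ let

$$Q(J)=\sum_ir_iJ_i^2+T\sum_i\big(\varphi(i)-J_i+J_{i-1}\big)^2 .$$

If $Q(J)<\infty$, then $J\in\ell^2$, because the $r_i$ are bounded below. For $f\in\ell^2$ we then have

$$\langle\varphi,f\rangle=\sum_iJ_i\big(f(i)-f(i+1)\big)+\sum_i\big(\varphi(i)-J_i+J_{i-1}\big)f(i).$$

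The Cauchy–Schwarz inequality gives $G_T(\varphi)\le Q(J)$. Equality holds for $J_i=k_i(f(i)-f(i+1))$ with $f=(A+1/T)^{-1}\varphi$. Hence $G_T(\varphi)=\min Q$.

Substitute $w_i=\mathbf 1_{\{x\le i<y\}}-J_i$. Then

$$Q=\sum_ir_i\big(\mathbf 1_{\{x\le i<y\}}-w_i\big)^2+T\sum_i(w_i-w_{i-1})^2 .$$

Truncating $w$ to $[0,1]$ does not increase this expression. Among functions with $w(i+1/2)=w_i$, the piecewise linear one minimizes $\int w'^2$. Thus $\min Q=\mathcal G_T(\varrho[(x,y)])$. ∎

**Lemma 5.2.** *Suppose that $\Sigma_n=(\sigma_0^n,\sigma_1^n)\to\Sigma=(\sigma_0,\sigma_1)$ vaguely, and that for some $b>0$ one of the following holds for all $n$:*

*(a) $\sigma_1^n$ is supported in $[-b,b]$;*

*(b) $\sigma_0^n$ is supported in $(-\infty,b]$ and $\sigma_1^n$ in $[-b,\infty)$.*

*Then $\mathcal G_T(\Sigma_n)\to\mathcal G_T(\Sigma)<\infty$ for all $T>0$. If each $\Sigma_n$ has a variance function, then so does $\Sigma$, and $\mathcal V_t(\Sigma_n)\to\mathcal V_t(\Sigma)$ for all $t$.*

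*Proof.* The pair $\Sigma$ satisfies the same support condition, so $\mathcal G_T(\Sigma)<\infty$. Take any $w$ of finite energy for $\Sigma$. Let $\eta$ equal $1$ on $[-b,b]$, vanish outside $[-b-M,b+M]$, and be linear in between.

In case (a), replace $w$ by $w\wedge\eta$. In case (b), replace it by $w\wedge\eta$ on $(-\infty,0]$ and by $w\vee(1-\eta)$ on $[0,\infty)$. The first two terms of (2.4) do not increase, and the third increases by at most $2T/M$.

For the modified function, the first two terms involve the measures only on a fixed compact set. Its energy for $\Sigma_n$ therefore converges to its energy for $\Sigma$. Letting $M\to\infty$ gives $\limsup\mathcal G_T(\Sigma_n)\le\mathcal G_T(\Sigma)$.

Conversely, take near minimizers $w_n$ along a subsequence realizing the lower limit. They take values in $[0,1]$ and have $\int w_n'^2$ bounded. Along a further subsequence, $w_n\to w$ locally uniformly and $w_n'\to w'$ weakly in $L^2$.

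For continuous compactly supported $0\le\psi\le1$ we have $\int\psi w_n^2\,d\sigma_0^n\to\int\psi w^2\,d\sigma_0$, and similarly for the second term. Weak lower semicontinuity of the third term, followed by $\psi\uparrow1$, gives $\liminf\mathcal G_T(\Sigma_n)\ge\mathcal G_T(\Sigma)$.

By (2.5), $\mathcal G_T(\Sigma_n)$ is the Laplace–Stieltjes transform of $t\mapsto\mathcal V_t(\Sigma_n)$ at $1/T$. By the extended continuity theorem (Feller 1971, Section XIII.1), these functions converge to a nondecreasing function with transform $\mathcal G_T(\Sigma)$, at each of its continuity points. The limit is concave, hence continuous on $(0,\infty)$. ∎

For random pairs converging in distribution, we apply Lemma 5.2 through Skorokhod's representation theorem.

*Proof of Theorem 3.1.* Along any sequence $N\to\infty$, we may assume by (2.3) that $\varrho_N=\varrho^{N,N^{1/\mu}}\to\sigma$ almost surely. Fix $x<y\le\infty$ and put $I_N=(\lfloor Nx\rfloor/N,\lfloor Ny\rfloor/N)$. Since $\sigma$ has no fixed atoms, $\varrho_N[I_N]\to\sigma[(x,y)]$ almost surely.

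By Lemma 5.1 and (2.7), the conditional variance of the corresponding rescaled increment, or height if $y=\infty$, is $\mathcal V_t(\varrho_N[I_N])$. By Lemma 5.2 it tends to $v_t(x,y)$. Polarization shows that the equal-time conditional covariances tend to $C_t$.

At different times, the conditional covariance of $h(x,t)$ and $h(y,s)$ is

$$\int_{|t-s|/2}^{(t+s)/2}e^{-uA}(x,y)\,du,$$

which is a difference of two equal-time covariances. All conditional covariances therefore converge to (3.1), and in particular that kernel is nonnegative definite. Bounded convergence applied to the conditional characteristic functions finishes the proof. ∎

*Proof of Theorem 3.2.* If $\sigma_1$ has compact support and $\sigma_0(\mathbb R)=\infty$, then

$$\lim_{T\to\infty}\mathcal G_T(\sigma_0,\sigma_1)=\sigma_1(\mathbb R).\tag{5.2}$$

Indeed, $\mathcal G_T\le\sigma_1(\mathbb R)$, so near minimizers have $\int w'^2=O(1/T)$. Each of their locally uniform limit points is a constant. This constant is zero because $\int w^2\,d\sigma_0$ stays bounded. The second term in (2.4) thus tends to $\sigma_1(\mathbb R)$.

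Use the coupling of the previous proof, with $y<\infty$. By (2.6) and monotonicity, for fixed $M$ and large $N$,

$$\mathcal G_M(\varrho_N[I_N])\le\mathcal V_{t/N^z}(\varrho_N[I_N])\le\varrho_N(I_N).$$

Let $N\to\infty$ and then $M\to\infty$. By Lemma 5.2 and (5.2), the middle term tends to $\sigma((x,y))$.

Given $\sigma$, the limit is therefore a Brownian motion evaluated at $\sigma((0,x])$. This is a Lévy process, and its characteristic function follows from $\mathbb Ee^{-s\sigma((0,1])}=e^{-\Gamma(1-\mu)s^\mu}$. ∎

## 6 Proofs related to the orders of the moments

We first reduce the size of the variance to a geometric event. The argument is the comparison between resistance and volume used for heat kernels on strongly recurrent graphs (Barlow, Coulhon and Kumagai 2005), applied here to an increment. It works on $\mathbb Z$ and on all the finite systems.

Let $d$ be the shortest path distance with bond lengths $r_i$. Let $M(y,u)$ be the number of sites in the ball $\{v:d(y,v)\le u\}$, with $M(y,u)=\infty$ if the ball contains a pinned site. For $\varphi=\delta_y-\delta_{y'}$ with $y'=y+x$, define

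$$D_u=\big\{d(y,y')>u\big\}\cap\big\{M(y,u)\wedge M(y',u)<t/u\big\}.$$

For $\varphi=\delta_y$ on $\mathbb Z$, define $D_u=\{M(y,u)<t/u\}$; we refer to this as the case $x=\infty$. In both cases $D_u$ is empty for $u\ge t$. Write $V=V_t(\varphi)$.

**Lemma 6.1.** *For all $u>0$,*

$$\{V>16u\}\subset D_u\subset\{V\ge u/3\}.$$

*Consequently,*

$$\mathbb EV^p\asymp\int_0^tu^{p-1}\,\mathbb P(D_u)\,du.\tag{6.1}$$

*Proof.* Since $s/(1+s)\le1-e^{-s}\le2s/(1+s)$, formula (2.1) gives $G_t(\varphi)\le V\le2G_t(\varphi)$. We estimate $G_t(\varphi)$ from (5.1).

By the Cauchy–Schwarz inequality along a shortest path,

$$\big(f(y)-f(v)\big)^2\le d(y,v)\,\langle f,Af\rangle .$$

Hence $d(y,y')\le u$ implies $G_t(\varphi)\le u$. If $M(y,u)\ge t/u$, some $v$ in the ball has $f(v)^2\le u\|f\|^2/t$, and so $f(y)^2\le2u\,\mathcal E_t(f)$. The same holds at $y'$. Thus $G_t(\varphi)\le8u$ off $D_u$, which proves the first inclusion.

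On $D_u$, suppose for definiteness that $M(y,u)<t/u$, and take $f=(1-d(y,\cdot)/u)_+$. This function vanishes at the pinned sites, and it satisfies $\langle\varphi,f\rangle=1$ and $\|f\|^2\le t/u$.

Its increment across bond $i$ is at most $r_i/u$ in absolute value. Its total variation is at most $2$, on the ring as well as on the line. Therefore $\langle f,Af\rangle\le2/u$ and $\mathcal E_t(f)\le3/u$. This proves the second inclusion. Integrating the tails gives (6.1). ∎

Put $F(n,u)=1\wedge nu^{-\mu}$. For integers $n\ge1$ and all $u>0$,

$$\mathbb P(R_n>u)\asymp\mathbb P\big(\max_{0\le i<n}r_i>u\big)\asymp F(n,u).\tag{6.2}$$

The estimate for the maximum follows from (2.2) and independence. For the sum it remains to note that $\mathbb P(R_n>u)\le n\,\mathbb E(r_0\wedge u)/u\le Cnu^{-\mu}$.

**Lemma 6.2.** *Consider either $\mathbb Z$, with $L=\infty$ and $1\le x\le\infty$, or the setting of Theorem 4.4(i). For $0<u<t$,*

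$$\mathbb P(D_u)\asymp F\Big(x\wedge\frac tu,\,u\Big)\,F\Big(L\wedge\frac tu,\,u\Big).\tag{6.3}$$

*Proof.* Let $j$ be the number of bonds to the left of $y$ before one reaches the pinned end or, on the ring, the site $y'$. Then $L/4\le j\le L$. On $\mathbb Z$ put $j=\infty$.

For the upper bound let $n=\lceil t/u\rceil\le2t/u$. Suppose that $D_u$ occurs with $M(y,u)<t/u$. The first $x\wedge n$ bonds to the right of $y$ must have total resistance greater than $u$, and so must the first $j\wedge n$ bonds to its left. Otherwise the ball around $y$ would contain $y'$, a pinned site, or $n+1$ sites.

These two sets of bonds are disjoint, so (6.2) gives the bound. The case $M(y',u)<t/u$ is symmetric.

For the lower bound let $n'=1\vee\lfloor t/(2u)\rfloor\ge t/(4u)$. Suppose that one of the first $x\wedge n'$ bonds to the right of $y$, and one of the first $j\wedge n'$ bonds to its left, have resistance greater than $u$.

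The ball around $y$ then lies between these two bonds. It has at most $2n'-1<t/u$ sites and contains neither $y'$ nor a pinned site. Hence $D_u$ occurs, and (6.2) applies again. ∎

We will use the following elementary fact. Suppose $g>0$ is continuous on $(0,t]$ and is a multiple of $u^{e_1},\dots,u^{e_m}$ on consecutive intervals, possibly degenerate, with $e_1>0$ and $e_1>\dots>e_m$. If no exponent is zero, then

$$\int_0^tg(u)\,\frac{du}u\asymp\max g.\tag{6.4}$$

If the exponent is zero on $[a,b]$, the right side is multiplied by $\log(eb/a)$. The constants depend only on the exponents, since away from its maximum set $g$ decays exponentially in $\log u$, at rates bounded above and below.

*Proof of Theorem 4.1.* For $1\le x\le\ell$ we have $x^{1/\mu}\le U\le t/x\le t$, and (6.3) reads

$$\mathbb P(D_u)\asymp\begin{cases}1, & 0<u\le x^{1/\mu},\\ x\,u^{-\mu}, & x^{1/\mu}\le u\le U,\\ x\,t\,u^{-1-2\mu}, & U\le u\le t/x,\\ t^2u^{-2-2\mu}, & t/x\le u<t.\end{cases}\tag{6.5}$$

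Let $g(u)$ be $u^p$ times the right side. It is continuous, with exponents

$$p,\qquad p-\mu,\qquad p-1-2\mu,\qquad p-2-2\mu .$$

In the four open ranges of $q$, its maximum is at $x^{1/\mu}$, $U$, $t/x$ and $t$, respectively. The values there are those stated in the theorem.

At the three critical values of $q$, the flat pieces have endpoint ratios $(\ell/x)^{1/\mu}$, $\ell/x$ and $x$. Now apply (6.1) and (6.4).

For $\ell<x\le\infty$, the right side of (6.3) equals $F(t/u,u)^2$. This is the right side of (6.5) at $x=\ell$. ∎

*Proof of Theorem 4.2.* If $q<4+4\mu$, Theorem 4.1 at a slightly larger order gives uniform integrability. The convergence then follows from Theorem 3.1 with $N=\ell$. Passing to the limit in Theorem 4.1 gives $\Phi_q(y)\asymp y^{\zeta(q)}$.

Now let $x=\lfloor y\ell\rfloor$ or $x=\infty$. Lemmas 6.1 and 6.2 give

$$\liminf_{t\to\infty}\mathbb P(V/U\ge v)\ge c\,v^{-2-2\mu}$$

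for all large $v$. The limit in distribution of $V/U$ inherits this bound, so its $p$-th moment is infinite for $p\ge2+2\mu$. For these $p$, the normalized moments tend to infinity by Fatou's lemma. ∎

*Proof of Theorem 4.4.* (i) Here $x^{1/\mu}\le L^{1/\mu}\le t/L\le t/x\le t$. On the five intervals ending at these points, the right side of (6.3) equals

$$1,\qquad xu^{-\mu},\qquad xLu^{-2\mu},\qquad xtu^{-1-2\mu},\qquad t^2u^{-2-2\mu}.$$

Multiply by $u^p$. The maximum is at $L^{1/\mu}$ if $\mu<p<2\mu$, and at $t/L$ if $2\mu<p<1+2\mu$. If $p=2\mu$, the function equals $xL$ between these two points, whose ratio is $t/L^z$. Apply (6.1) and (6.4).

(ii) We always have $\mathbb P(D_u)\le\mathbb P(R_x>u)\le Cxu^{-\mu}$. If $8t/L<u<t$, then $\lceil t/u\rceil<L/4$. The upper bound argument of Lemma 6.2 then does not reach the ends, and it gives $\mathbb P(D_u)\le Cxtu^{-1-2\mu}$. By (6.1),

$$S_q^L\le Cx\,(t/L)^{p-\mu}+CxL\,(t/L)^{p-2\mu}\le2Cx\,(t/L)^{p-\mu},$$

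where we used $(t/L)^\mu\ge L$.

For the lower bound take $t/(4L)<u<t/(2L)$. Suppose that some bond between $y$ and $y'$ has resistance greater than $u$. One of these two sites lies on the same side of that bond as a free end. Its ball contains no pinned site and has at most $L+1<t/u$ sites, so $D_u$ occurs.

Since $xu^{-\mu}\le4$ in this range, (6.2) gives $\mathbb P(D_u)\ge cxu^{-\mu}$. Integrating over the range in (6.1) completes the proof. ∎

## 7 Proofs related to the exact asymptotics

For $0<\varepsilon<1$ let $f_\varepsilon(v)=\big((v\wedge\varepsilon^{-1})^p-\varepsilon^p\big)_+$. This function is bounded and continuous, vanishes on $[0,\varepsilon]$, and increases to $v^p$ as $\varepsilon\downarrow0$. For $Y\ge0$,

$$\mathbb EY^p-\mathbb Ef_\varepsilon(Y)=\int_{(0,\varepsilon)\cup(1/\varepsilon,\infty)}p\,v^{p-1}\,\mathbb P(Y>v)\,dv.\tag{7.1}$$

*Proof of Theorem 4.3(i).* By Lemma 5.1, (2.6) and (5.2), $V_t(\delta_0-\delta_x)$ increases to $R_x$. Apply monotone convergence. ∎

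*Proof of Theorem 4.3(ii).* Let $V=V_t(\delta_0-\delta_x)$ and $\eta=x/\ell\to0$. Lemmas 6.1 and 6.2 give

$$\eta^{-1}\,\mathbb P(V>vU)\le C\min\{v^{-\mu},v^{-1-2\mu}\},\qquad v>0.$$

Since $\mu<p<1+2\mu$, formula (7.1) shows that replacing $(V/U)^p$ by $f_\varepsilon(V/U)$ changes $\eta^{-1}\mathbb E(V/U)^p$ by an amount that tends to zero with $\varepsilon$, uniformly in $t$ and $x$. It therefore suffices to prove

$$\eta^{-1}\,\mathbb Ef_\varepsilon(V/U)\to\int_0^\infty\mathbb Ef_\varepsilon\big(\mathcal V_1(\sigma,a\delta_0)\big)\,\nu(da).\tag{7.2}$$

Theorem 4.1 then shows that $0<c_q<\infty$.

For $0\le i<x$ let $E_i=\{r_i>\varepsilon U/2\}$. By (2.6), $f_\varepsilon(V/U)\ne0$ implies $R_x>\varepsilon U$. If this happens and no $E_i$ occurs, stop the partial sums when they first exceed $\varepsilon U/4$. The stopped sum is at most $3\varepsilon U/4$, so the remaining terms also add up to more than $\varepsilon U/4$.

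By independence and (6.2), this event has probability at most $\mathbb P(R_x>\varepsilon U/4)^2=O(\eta^2)$. Moreover $\sum_{i<j}\mathbb P(E_i\cap E_j)=O(\eta^2)$. Hence

$$\eta^{-1}\,\mathbb Ef_\varepsilon(V/U)=\frac1x\sum_{i=0}^{x-1}\ell\,\mathbb E\big[f_\varepsilon(V/U);E_i\big]+O(\eta).\tag{7.3}$$

Choose any $i=i(t)$ in $[0,x)$ and condition on $E_i$. By Lemma 5.1 and (2.7), $V/U=\mathcal V_1(\varrho^{\ell,U}[(0,\eta)])$.

The first measure of this pair is independent of $r_i$. It converges in distribution to $\sigma$, by (2.3) and because the unconditioned mass $R_x/U$ tends to zero in probability. The second measure is supported in $[0,\eta]$ and has mass $r_i/U+o_{\mathbb P}(1)$. Finally, $\ell\,\mathbb P(r_i/U\in\cdot)$ converges weakly to $\nu$ on $(\varepsilon/2,\infty)$.

By Lemma 5.2, the $i$-th summand in (7.3) tends to the integral in (7.2) restricted to $a>\varepsilon/2$. The restriction has no effect, since $\mathcal V_1(\sigma,a\delta_0)\le a$. As $i(t)$ was arbitrary, the convergence is uniform in $i$, and (7.2) follows.

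It remains to prove (4.1). For a Radon measure $\alpha$ on $\mathbb R$ carried by $(0,\infty)$, let

$$Z(\alpha)=\inf\Big\{\int w^2\,d\alpha+\int_0^\infty w'^2\,dy:\ w(0)=1\Big\}.$$

Let $Z_+=Z(\sigma|_{(0,\infty)})$, and let $Z_-$ be its analogue on the negative half-line. These variables are independent and identically distributed. Put $Z_*=Z_++Z_-$. Optimizing over $w(0)$ in (2.4) gives

$$\mathcal G_1(\sigma,a\delta_0)=\frac{aZ_*}{a+Z_*}.$$

By (2.7) and $\sigma^{\ell,U}\overset d=\sigma$, we have $\int\mathbb E\,\mathcal V_t(\sigma,a\delta_0)\,\nu(da)=c_2t^{2\gamma-1}$. Formula (2.5) and the beta integral now yield

$$\Gamma(2\gamma)\,c_2=\mathbb E\int_0^\infty\frac{aZ_*}{a+Z_*}\,\nu(da)=\mu\,\Gamma(\mu)\,\Gamma(1-\mu)\,\mathbb EZ_*^{1-\mu}.\tag{7.4}$$

We next compute $g(s)=\mathbb Ee^{-sZ_+}$. The analysis of this half-line problem goes back to Bernasconi, Schneider and Wyss (1980); we give a short derivation of what we need.

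Since $\mathcal G_1(\alpha,\delta_0)=Z(\alpha)/(1+Z(\alpha))$, Lemma 5.2 shows that

$$Z_N:=Z\Big(\sum_{i\ge1}N^{-1/\mu}r_i\,\delta_{i/N}\Big)\xrightarrow dZ_+ .$$

Optimizing over $w(1/N)$ gives $Z_N=NY_N/(N+Y_N)$. Here $Y_N=N^{-1/\mu}r_1+Z_N'$, and $Z_N'$ is a copy of $Z_N$ independent of $r_1$. Hence

$$\mathbb E\psi_N(Y_N)=N\big(1-\mathbb Ee^{-sN^{-1/\mu}r_1}\big)\,\mathbb Ee^{-sZ_N},\qquad\psi_N(y)=N\big(e^{-sNy/(N+y)}-e^{-sy}\big).$$

For fixed $s>0$, the functions $\psi_N$ converge locally uniformly to $sy^2e^{-sy}$. They are uniformly bounded, since $0\le\psi_N(y)\le sy^2e^{-sy/2}$ for $y\le N$ and $0\le\psi_N(y)\le Ne^{-sN/2}$ for $y>N$. Using $Y_N\xrightarrow dZ_+$ and (2.3), we obtain

$$g''(s)=\Gamma(1-\mu)\,s^{\mu-1}g(s).\tag{7.5}$$

The only bounded solution with $g(0)=1$ is

$$g(s)=\frac2{\Gamma(\gamma)}\,\xi^\gamma K_\gamma(2\xi),\qquad\xi=\gamma\sqrt{\Gamma(1-\mu)}\;s^{1/(2\gamma)},$$

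where $K_\gamma$ is the modified Bessel function. Its expansion at zero gives

$$-g'(0+)=\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}\big(\gamma^2\Gamma(1-\mu)\big)^\gamma .$$

The Laplace transform of $Z_*$ is $g^2$. By (7.5),

$$\Gamma(\mu)\,\mathbb EZ_*^{1-\mu}=-\int_0^\infty(g^2)'(s)\,s^{\mu-1}\,ds=-\frac2{\Gamma(1-\mu)}\int_0^\infty g'g''\,ds=\frac{g'(0+)^2}{\Gamma(1-\mu)}.$$

Substitution in (7.4) gives $\Gamma(2\gamma)\,c_2=\mu\,g'(0+)^2$, which is (4.1). ∎

*Proof of Theorem 4.3(iii).* Let $x$ be fixed, with $x=\infty$ standing for the height. We have $V\le2t$. Lemmas 6.1 and 6.2 give

$$t^{2\mu}\,\mathbb P(V>vt)\le\begin{cases}Cx\,v^{-1-2\mu}, & x<\infty,\\ C\,v^{-2-2\mu}, & x=\infty.\end{cases}$$

By (7.1) and the assumption on $q$, it suffices to find the limit of $t^{2\mu}\,\mathbb Ef_\varepsilon(V/t)$ and then let $\varepsilon\downarrow0$.

If $V>\varepsilon t$, then $D_{\varepsilon t/16}$ occurs. By the proof of Lemma 6.2, two distinct bonds in a finite set $I$ then have resistance greater than $\delta t$. The set $I$ and the number $\delta>0$ depend only on $\varepsilon$ and $x$. Three such bonds occur with probability $O(t^{-3\mu})$. Therefore

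$$t^{2\mu}\,\mathbb Ef_\varepsilon(V/t)=\sum_{i<j,\ i,j\in I}t^{2\mu}\,\mathbb E\big[f_\varepsilon(V/t);\ r_i,r_j>\delta t\big]+o(1).$$

By Lemma 5.1 and (2.7), $V/t=\mathcal V_1(\varrho^{1,t}[(0,x)])$. Condition on $r_i,r_j>\delta t$. All other atoms of $\varrho^{1,t}$ in a given compact set tend to zero in probability. By Lemma 5.2, the $(i,j)$ term tends to

$$\int_\delta^\infty\!\!\int_\delta^\infty f_\varepsilon\big(\mathcal V_1(\Sigma_{ij}^{ab})\big)\,\nu(da)\,\nu(db),\qquad\Sigma_{ij}^{ab}=(a\delta_{i+1/2}+b\delta_{j+1/2})[(0,x)].$$

The argument remains valid when $I$ is enlarged and $\delta$ is decreased. By monotone convergence, the limit of the sum is therefore also given by the sum over all $i<j$ with $\delta=0$.

If both atoms lie in $(0,x)$, or both lie outside it, a constant $w$ has zero energy and the term vanishes. Otherwise put $n=j-i$ and $\kappa=1/a+1/b$. Minimizing (2.4) and using (2.5), we find

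$$\mathcal G_T(\Sigma_{ij}^{ab})=\frac1{\kappa+n/T},\qquad\mathcal V_1(\Sigma_{ij}^{ab})=\frac{1-e^{-\kappa/n}}\kappa .$$

The image of $\nu\otimes\nu$ under $(a,b)\mapsto\kappa$ has density $\Gamma(1+\mu)^2\kappa^{2\mu-1}/\Gamma(2\mu)$. As $\varepsilon\downarrow0$, the substitution $\kappa=ns$ shows that this pair of bonds contributes $(b_q/m_q)\,n^{2\mu-p}$.

For $x<\infty$ there are $2(x\wedge n)$ such pairs at distance $n$, and for $x=\infty$ there are $n$. Summing over $n$ gives both formulas. ∎
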